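\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\Y{{\mathcal Y}}\def\M{{\mathcal M}}\def\CC{{\mathcal C}}
\def\dist{{\sf dist}}\def\aa{{\sf a}}\def\n{\mathbf{n}}
\def\br#1{\langle #1\rangle}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}
\def\Ende{\quad{\sf q.e.d.}\medskip}
\def\head#1{\medskip\noindent{\sc #1}}

\title{The Yosida Class Is Exactly the Class of Limit Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}{\sc Abstract.} Steinmetz proved that if $f$ belongs to a generalised Yosida class $\Y_{\alpha,\beta}$, then all limits of the functions $h^{-\alpha}f(h+h^{-\beta}z)$ are Yosida functions. We prove the converse for every real $\alpha$ and every $\beta>-1$: each Yosida function arises in this way. We also determine which families can arise from a single $f$, and which sets are the full set of limit functions of some $f$. The last criterion is dynamical, and we show that no Borel condition can replace it.\end{quote}

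\head{Keywords.} Normal family, Yosida function, re-scaling, limit set, pseudo-orbit, elliptic function

\head{2020 MSC.} 30D45, 30D30, 37B65, 03E15}

\section{Introduction}

\noindent{\sc Generalised Yosida functions.} Let $\alpha\in\R$ and $\beta>-1$. Following Steinmetz~\cite{St1}, we write $f\in\Y_{\alpha,\beta}$ if $f$ is a transcendental meromorphic function, the functions
$$f_h(z)=h^{-\alpha}f(h+h^{-\beta}z)\qquad(|h|\ge1)$$
form a normal family in $\C$, and none of their limits as $h\to\infty$ is constant. Here $\infty$ counts as a constant. The class $A_0=\Y_{0,0}$ goes back to Yosida~\cite{Yo}. Let $L(f)$ be the set of all these limits; we call it the {\it limit set} of $f$. Steinmetz's universality theorem \cite[Theorem 8]{St1} is the inclusion $L(f)\subset A_0$.

\head{The inverse problem.} This inclusion does not say which functions, or which sets of functions, actually occur. We answer both questions for every pair $(\alpha,\beta)$. Theorem~\ref{T2} shows that
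$$\bigcup_{f\in\Y_{\alpha,\beta}}L(f)=A_0,$$
and characterises the families that lie in a single $L(f)$. Theorem~\ref{T3} characterises the sets $L(f)$ themselves. Both follow from an existence theorem, Theorem~\ref{T1}.

Limit sets are compact, connected and invariant, and one might hope that these properties suffice. Theorem~\ref{T4} shows that they do not, and that no further Borel condition gives a characterisation.

\head{Definition.} Let $\M$ be the Polish space of meromorphic functions in $\C$, the constant $\infty$ included, with the metric
$$D(g,\tilde g)=\sum_{n\ge1}2^{-n}\max_{|z|\le n}\chi(g(z),\tilde g(z)),$$
where $\chi$ is the chordal distance. Put $T_wg(z)=g(z+w)$. The {\it rotations} $g\mapsto\lambda g(\mu\,\cdot)$, $|\lambda|=|\mu|=1$, are isometries of $\M$.

We let $h$ range over the part $H$ of the Riemann surface of the logarithm that lies over $|h|\ge1$. By $h\to\infty$ we mean $|h|\to\infty$, and $L(f)$ is formed using all sheets. Then
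$$f_{he^{2\pi i}}=\sigma f_h,\qquad\text{where}\quad\sigma g(z)=e^{-2\pi i\alpha}g(e^{-2\pi i\beta}z).$$
Put $b=1+\beta$ and $\zeta(h)=h^b/b$. For $w$ small compared with $\zeta(h)$, the point
$$h\oplus w=h(1+w/\zeta(h))^{1/b}$$
near $h$ satisfies $\zeta(h\oplus w)=\zeta(h)+w$.

A {\it Yosida set} is a non-empty compact subset of $\M$ that is invariant under all $T_w$ and contains no constant. Thus $A_0$ is the union of all Yosida sets. Adding all rotations of its members enlarges any Yosida set to one with $\sigma X=X$.

A {\it field} in such a set $X$ is a map $\Phi:H\to X$ with $\Phi(he^{2\pi i})=\sigma\Phi(h)$. No continuity is required, so $\Phi$ is arbitrary on one sheet. We call $\Phi$ {\it coherent} along a sequence $h_n\to\infty$ if
\begin{equation}\label{coh}
D\big(\Phi(h_n\oplus w),T_w\Phi(h_n)\big)\to0,\quad\text{locally uniformly in }w\in\C.
\end{equation}
A {\it pseudo-orbit} is a field that is coherent along every sequence $h_n\to\infty$. Its {\it cluster set} consists of all limits of $\Phi(h_n)$ with $h_n\to\infty$. This set is closed and invariant under $T_w$ and $\sigma^{\pm1}$.

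\head{Remarks on earlier work.}
\begin{itemize}
\item The inclusion $L(f)\subset A_0$ is restated in \cite{St2}, where the limit functions of the Painlev\'e transcendents are studied. I know of no earlier converse.
\item Favorov~\cite{Fa} described the individual members of $A_0$ by their zeros and poles. Eremenko~\cite{Er} gives the corresponding description in $\C\setminus\{0\}$, which goes back to Ostrowski. He also proves an interpolation theorem on sparse sets that had been stated by Gromov.
\item The model for Theorems \ref{T3} and \ref{T5} is the theory of limit sets of subharmonic and plurisubharmonic functions under dilations. It is due to Azarin, Giner and Lyubich (see \cite[Chapter 4]{Az}) and to H\"ormander and Sigurdsson~\cite{HS}. There the group has one real parameter and the criterion is chain recurrence.
\item Correcting a patched function by a modified Cauchy kernel is a classical device in rational approximation. Matsuo and Tsukamoto~\cite{MT} glue in rational curves to exclude constant limits, and our auxiliary poles serve the same purpose. Our normality test is the one used in \cite[\S1]{Fa}.
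\item Section~\ref{S5} uses strings of poles, as in \cite{St2}, and generalised paths in the sense of Krasinkiewicz and Minc~\cite{KM}.
\end{itemize}

\section{Simple Estimates}

\begin{lem}\label{L1}
Let $F^n\in\M$, $h_n\to\infty$ and $w_n\to w$. Then $(F^n)_{h_n}\to g$ if and only if $(F^n)_{h_n\oplus w_n}\to T_wg$.
\end{lem}

\noindent{\sc Proof.} For any $F$ we have
$$F_h(z)=(k/h)^\alpha F_k\big((k/h)^\beta z+k^\beta(h-k)\big).$$
For $h=h_n$ and $k=h_n\oplus w_n$ we have $k/h\to1$ and $k^\beta(h-k)\to-w$.\Ende

In the rest of this section and in Lemma~\ref{L4} we also admit $\beta=-1$, provided that $\alpha<0$. Put
$$\br z=\max\{1,|z|\},\quad\rho(z)=\br z^{-\beta},\quad\omega(z)=\br z^\alpha,\quad dm=\rho^{-2}dA,$$
where $dA$ is area measure. Let $d$ be the distance in $\C$ defined by $|dz|/\rho(z)$, and let $d_1=\min\{1,d\}$. Balls $B(z,r)$, diameters, and the open $t$-neighbourhood $Y(t)$ of a set $Y$ refer to $d$. A set is {\it separated} if its points have mutual distances at least $1$. The letters $c$ and $C$ denote positive constants.

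Since $\rho(z)\le\br z$, the function $\log\br z$ is $1$-Lipschitz for $d$. If $\br z\asymp\br w$, a radial segment followed by a circular arc shows that $d(z,w)\le C|z-w|/\rho(z)$. Hence
\begin{equation}\label{geo}
\br w\asymp\br z\quad\text{and}\quad|z-w|\asymp\rho(z)d(z,w)\qquad\text{if }d(z,w)\le R,
\end{equation}
with constants depending on $R$. In particular, a separated set has a bounded number of points in each ball of radius $R$. We also have $|z-p|\ge c\rho(p)d_1(z,p)$ for all $z$ and $p$. Therefore
\begin{equation}\label{far}
\rho(w)+|z-w|\le C_R\frac{|z-p|}{d_1(z,p)}\qquad(p\in B(w,R),\ z\ne p).
\end{equation}
For an integer $N$ and a bounded measurable function $\epsilon\ge0$ put
$$J(z,w)=\frac{\omega(w)}{\omega(z)}\Big(1+\frac{|z-w|}{\rho(w)}\Big)^{-N},\qquad
\epsilon^*(z)=\int_\C\frac{J(z,w)\epsilon(w)}{d_1(z,w)}\,dm(w).$$

\begin{lem}\label{L2}
There are $N\ge2$, a constant $C$, and a function $\tau(r)\to0$ $(r\to\infty)$, all depending only on $\alpha$ and $\beta$, such that
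$$\epsilon^*(z)\le C\sup_{B(z,r)}\epsilon+\tau(r)\sup_\C\epsilon\qquad(z\in\C,\ r\ge1).$$
\end{lem}

\noindent{\sc Proof.} By (\ref{geo}), the integral of $J/d_1$ over $B(z,1)$ is bounded. It remains to show that $\int J\,dm$ is bounded and that its part over $d(z,w)\ge r$ tends to $0$, uniformly in $z$. Put $t=1+|z-w|/\rho(w)$ and $t'=1+|z-w|/\rho(z)$. We always have $\br z\le t\br w$.

Let $\beta>-1$. If $|z-w|\le\br w/2$, then $\br w\le2\br z$. Otherwise $\br w^b\le2t$. So $\br z/\br w$ and its reciprocal are at most $Ct^q$, where $q=\max\{1,1/b\}$. It follows that $t'\le Ct^{1+q|\beta|}$ and, for large $N$,
$$J(z,w)\rho(w)^{-2}\le Ct^{q|\alpha+2\beta|-N}\rho(z)^{-2}\le C(t')^{-3}\rho(z)^{-2}.$$
The integral of the last function over $\{t'\ge s\}$ with respect to $dA(w)$ is $O(1/s)$. By symmetry, a bound for $t'$ gives $\br z\asymp\br w$, and hence a bound for $d(z,w)$. This proves both claims.

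Let $\beta=-1$ and $\alpha<0$, and put $x=\log(\br w/\br z)$. For $N\ge2|\alpha|$ we have $J\le e^{-|\alpha x|}$. The sets $\{j\le\log\br w<j+1\}$ have bounded $m$-measure, and $d(z,w)\le|x|+C$. Again both claims follow.\Ende

From now on $N$ is fixed as in Lemma~\ref{L2}.

\begin{lem}\label{L3}
Let $P$ be separated, and let $E$ be a measurable set such that $B(w,R)$ contains at least $N$ points of $P$ for every $w\in E$. Let $\psi$ be measurable and vanish off $E$, and suppose that $\epsilon=\rho|\psi|/\omega$ is bounded. Then there is a continuous function $v$ on $\C\setminus P$ with $\bar\partial v=\psi$ there, in the sense of distributions, and
$$|v(z)|\le C\,\omega(z)\epsilon^*(z)/d_1(z,P).$$
The constant depends only on $\alpha$, $\beta$ and $R$.
\end{lem}

\noindent{\sc Proof.} Enumerate $P$, and let $p_1(w),\dots,p_N(w)$ be its first $N$ points in $B(w,R)$. Put
$$v(z)=\frac1\pi\int_E\frac{\psi(w)}{z-w}\prod_{i=1}^N\frac{w-p_i(w)}{z-p_i(w)}\,dA(w).$$
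By (\ref{geo}) and (\ref{far}), the $i$-th factor has modulus at most
$$C(1+|z-w|/\rho(w))^{-1}/d_1(z,p_i).$$
At most one of the numbers $d_1(z,p_i)$ is less than $1/2$. Together with $|z-w|\ge c\rho(w)d_1(z,w)$ this gives the estimate.

As a function of $z\in\C\setminus P$, the kernel differs from $1/(z-w)$ by a holomorphic function. For bounded $E$, continuity and $\bar\partial v=\psi$ therefore follow as for the ordinary Cauchy transform. For general $E$, the integrals over $E\cap B(0,n)$ converge locally uniformly off $P$ by Lemma~\ref{L2}.\Ende

\section{Prescribed Limit Functions}

\begin{thm}\label{T1}
Let $\alpha\in\R$ and $\beta>-1$, and let $\Phi$ be any field in a Yosida set. Then there is $f\in\Y_{\alpha,\beta}$ such that $D(f_{h_n},\Phi(h_n))\to0$ for every sequence $h_n\to\infty$ along which $\Phi$ is coherent.
\end{thm}

\noindent{\sc Proof.} Let $X$ be the Yosida set. We first recall why there is $R_0$ such that each $g\in X$ has a pole in each disc of radius $R_0$. Otherwise invariance, compactness and Hurwitz' theorem give an entire $g\in X$. If $g(w_n)\to\infty$, then a subsequence of $T_{w_n}g$ tends to the constant $\infty$, which is not in $X$. So $g$ is bounded, hence constant, and this is impossible too.

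Define $F^k$ by $(F^k)_k=\Phi(k)$. This function depends only on the projection of $k$ to the plane. Let $f$ be given by Lemma~\ref{L4} at the end of this section.

Suppose that $\Phi$ is coherent along $(h_n)$. By compactness it suffices to treat the case $\Phi(h_n)\to g$. If $d(k_n,h_n)$ is bounded, we can write $k_n=h_n\oplus w_n$ with $(w_n)$ bounded. Along any subsequence with $w_n\to w$, (\ref{coh}) gives $(F^{k_n})_{k_n}\to T_wg$. By Lemma~\ref{L1}, $(F^{k_n})_{h_n}\to g$. Thus (\ref{adm}) below holds, and $f_{h_n}\to g$.\Ende

\begin{thm}\label{T2}{\sc [Exact universality]}
Let $\alpha\in\R$ and $\beta>-1$. For a non-empty family $\mathcal F\subset\M$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal F\subset L(f)$ for some $f\in\Y_{\alpha,\beta}$;
\item[(ii)] $\mathcal F$ lies in a Yosida set;
\item[(iii)] for some $M$, the spherical derivatives satisfy
$$1/M\le\max_{|z-w|\le1}g^\#(z)\le M\qquad(g\in\mathcal F,\ w\in\C).$$
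\end{itemize}
In particular, the limit functions of the members of $\Y_{\alpha,\beta}$ are precisely the members of $A_0$. In {\rm(i)} one can require that every $g\in\mathcal F$ be attained along a subsequence of a prescribed sequence $h_n\to\infty$.
\end{thm}

\noindent{\sc Proof.} The set $L(f)$ is compact by normality and translation invariant by Lemma~\ref{L1}. So (i) implies (ii); this is Steinmetz's theorem. The function $g\mapsto\max_{|z|\le1}g^\#(z)$ is continuous and vanishes only at constants, so (ii) implies (iii). By Marty's criterion, all functions satisfying the inequalities in (iii) with a given $M$ form a Yosida set. So (iii) implies (ii).

Now let $\mathcal F$ lie in a Yosida set $X$; we may assume $\sigma X=X$. Choose $g_n\in X$ accumulating at every point of $X$. Thin out $(h_n)$ so that the sets $\{h_n\oplus w:|w|\le n\}$ project injectively onto disjoint subsets of the plane. Put $\Phi(h_n\oplus w)=T_wg_n$ for $|w|\le n$, and extend $\Phi$ to a field in any way. It is coherent along $(h_n)$, so Theorem~\ref{T1} gives $f$ with $D(f_{h_n},g_n)\to0$.\Ende

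\noindent{\sc Example.} Let $g\in A_0$, and take $\Phi(h)=T_{\zeta(h)}g$ on the sheet $-\pi<\arg h\le\pi$. Theorem~\ref{T1} gives $f\in\Y_{\alpha,\beta}$ with
$$\chi\big(z^{-\alpha}f(z),\,g(z^{1+\beta}/(1+\beta))\big)\to0$$
as $z\to\infty$ in every sector $|\arg z|\le\pi-\delta$.\medskip

It remains to construct $f$. For $\beta>-1$ let $\Omega=\C$ with the euclidean metric. For $\beta=-1$ let $\Omega=\C\setminus\{-1\}$ with the metric $|dz|/|1+z|$; as in \cite{St1}, the class $\Y_{\alpha,-1}$ is defined by normality in this domain. In both cases the distance $d$, written in the coordinate $h^\beta(z-h)$, tends locally uniformly to the distance of $\Omega$ as $h\to\infty$.

\begin{lem}\label{L4}
Let $X$ be a compact set of meromorphic functions in $\Omega$ with $\infty\notin X$. Suppose that each member has a pole in each ball of radius $R_0$ in $\Omega$. For each $k\in\C$ with $|k|\ge1$, let $F^k$ be a function with $(F^k)_k\in X$ for some determination of $\log k$.

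Then there is $f\in\Y_{\alpha,\beta}$, all of whose limit functions have poles, such that $f_{h_n}\to g$ whenever $h_n\to\infty$, $g\in X$, and
\begin{equation}\label{adm}
(F^{k_n})_{h_n}\to g\quad\text{for every sequence }(k_n)\text{ with }d(k_n,h_n)=O(1).
\end{equation}
\end{lem}

\noindent{\sc Proof.} {\it Step 1: patching.} Let $\{a_j\}$ be a maximal separated subset of $\C$. Put $F_j=F^{a_j}$ if $d(a_j,0)>10$, and $F_j=0$ otherwise. In the first case $z\mapsto a_j^\beta(z-a_j)$ maps $B(a_j,4)$ into a fixed compact subset of $\Omega$, with bounded distortion by (\ref{geo}). So the following hold uniformly in $j$:
\begin{itemize}
\item[(a)] $F_j$ has a bounded number of poles in $B(a_j,4)$;
\item[(b)] $|F_j(z)|\le C_\eta\omega(z)$ if $z\in B(a_j,3)$, $0<\eta\le1$, and $F_j$ has no pole in $B(z,\eta)$;
\item[(c)] $\omega(z)+|F_j(z)|\ge c\,\omega(z)/d(z,p)$ if $z,p\in B(a_j,4)$ and $F_j(p)=\infty$.
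\end{itemize}
Indeed, (a) and (b) follow from compactness and Hurwitz' theorem, because $\infty\notin X$. Property (c) is Marty's bound applied to the chordal distance from $\infty$.

Let $Y$ be the set of all poles counted in (a). Unit balls contain a bounded number of points of $Y$. Hence we can fix $\delta\in(0,1/20)$ such that each component of $Y(3\delta)$ has diameter less than $1/4$. Partition $\C$ into Borel sets $E_j\subset B(a_j,2)$ so that each such component lies in a single $E_j$. Put
$$\varphi_j(z)=\frac{(\delta-d(z,E_j))^+}{\sum_i(\delta-d(z,E_i))^+},\qquad u=\sum_j\varphi_jF_j,$$
omitting the terms with $\varphi_j(z)=0$. The denominator is at least $\delta$ and has a bounded number of non-zero terms. So $\varphi_j$ is locally Lipschitz, with $|\nabla\varphi_j|\le C/\rho$.

On each component of $Y(2\delta)$ one $\varphi_j$ equals $1$, so $u=F_j$ is meromorphic there. Let $Z\subset Y$ be the set of poles of $u$. By (b), for $z\notin Y(\delta)$ we have $|F_j(z)|\le C\omega(z)$ whenever $z\in B(a_j,3)$. On $Y(\delta)$ we apply (b) and (c) to the single $F_j$ that occurs. This gives
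\begin{equation}\label{ubd}
|u|\le C_\eta\omega\ \text{ off }Z(\eta),\qquad\omega(z)+|u(z)|\ge c\,\omega(z)/d_1(z,Z)\ \text{ everywhere}.
\end{equation}
On $Y(2\delta)\setminus Z$ we have $\bar\partial u=0$. Almost everywhere else,
\begin{equation}\label{dbar}
\bar\partial u=\sum_j(F_j-F_i)\bar\partial\varphi_j\quad\text{on }E_i.
\end{equation}
Hence $\epsilon=\rho|\bar\partial u|/\omega$ is bounded. We set $\epsilon=0$ on the exceptional null set.

\smallskip{\it Step 2: consequences of} (\ref{adm}). Suppose that (\ref{adm}) holds, and fix $r$. The functions $(F_j)_{h_n}$ with $d(a_j,h_n)<r+3$ tend to $g$, uniformly in $j$. On $Y(2\delta)$ the function $u$ equals one of the $F_j$. Elsewhere the relevant values $h_n^{-\alpha}F_j(z)$ are bounded, so their differences tend to zero in the euclidean sense. With (\ref{dbar}) we obtain
\begin{equation}\label{ulim}
u_{h_n}\to g\quad\text{and}\quad\sup_{B(h_n,r)}\epsilon\to0,
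\end{equation}
the first limit being chordal and locally uniform.

Let $P$ be a maximal separated subset of $Z$, and put $R=N(2R_0+3)$. Within distance $R-3$ of any point of $\Omega$, the function $g$ has $N$ poles with mutual distances at least $3$. By (\ref{ulim}) and the first part of (\ref{ubd}), each pole of $g$ is a limit of re-scaled points of $Z$. Each point of $Z$ has distance less than $1$ from $P$. Thus, for large $n$,
\begin{equation}\label{many}
\#\big(P\cap B(w,R)\big)\ge N\quad\text{for all }w\in B(h_n,r).
\end{equation}

\smallskip{\it Step 3: correction.} For $\epsilon_0>0$ put
$$E=\{w:\epsilon(w)\le\epsilon_0,\ \#(P\cap B(w,R))\ge N\},\qquad E'=\C\setminus E.$$
We remove the error on $E$ using poles that $u$ already has. Lemma~\ref{L3} and (\ref{ubd}) give $v$ with $\bar\partial v=1_E\bar\partial u$ off $P$, and
\begin{equation}\label{vbd}
|v|\le C(1_E\epsilon)^*(\omega+|u|).
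\end{equation}
Here $C$ does not depend on $\epsilon_0$. By Lemma~\ref{L2} we can fix $\epsilon_0$ so that $|v|\le\frac12(\omega+|u|)$.

For the error on $E'$ we introduce new poles. Let $Q_0$ be a maximal separated subset of $\C\setminus Y(3\delta)$. No unit ball lies in $Y(3\delta)$, so every ball of radius $2$ meets $Q_0$. Hence every ball of radius $4N$ contains $N$ points of $Q_0$. Put $Q=Q_0\cap E'(4N)$. Lemma~\ref{L3} gives $v'$ with $\bar\partial v'=1_{E'}\bar\partial u$ off $Q$, and
\begin{equation}\label{vprime}
|v'(z)|\le C\omega(z)(1_{E'})^*(z)/d_1(z,Q).
\end{equation}
Finally put
$$s(z)=\sum_{q\in Q}\omega(q)\Big(\frac{\rho(q)}{z-q}\Big)^N,\qquad f=u-v-v'+s.$$
By (\ref{far}), the term of $s$ belonging to $q$ has modulus at most $C\omega(z)J(z,q)d_1(z,q)^{-N}$. By (\ref{geo}), $J(z,q)\le C\int_{B(q,1/2)}J(z,w)\,dm(w)$, and these balls are disjoint. So the series converges locally uniformly off $Q$, and
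\begin{equation}\label{sbd}
\sum_{q\in Q,\ d(z,q)\ge\eta}\omega(q)\Big|\frac{\rho(q)}{z-q}\Big|^N\le C_\eta\omega(z)(1_{Q(1/2)})^*(z).
\end{equation}
By Weyl's lemma, $f$ is holomorphic off the discrete set $\Pi=Z\cup Q$.

\smallskip{\it Step 4: $f\in\Y_{\alpha,\beta}$.} The sets $Z$ and $Q$ have distance at least $3\delta$. The estimates above therefore give
\begin{align*}
|f(z)|/\omega(z)&\ge c\,d(z,Z)^{-1}-C&&\text{on }Z(\delta),\\
|f(z)|/\omega(z)&\ge c\,d(z,Q)^{-N}-C\,d(z,Q)^{-1}&&\text{on }Q(\delta),\\
|f(z)|/\omega(z)&\le C_\eta&&\text{off }\Pi(\eta).
\end{align*}
Since $N\ge2$, the function $f$ is meromorphic with pole set $\Pi$. Moreover $|f|\ge\omega$ on $\Pi(3\eta)$ for some fixed $\eta<\delta/3$. On each ball of radius $\eta$ we thus have either $|f|\ge\omega$ throughout or $|f|\le C_\eta\omega$ throughout. By (\ref{geo}) and Montel's theorem, $(f_h)$ is normal in $\Omega$.

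Every ball of radius $\max\{R,4N\}$ meets $\Pi$, whether its centre is in $E$ or in $E'$. So $f$ is transcendental and each limit function takes the value $\infty$. The components of $\Pi(\eta)$ have diameter less than $1/4$, so every unit ball contains a point where $|f|\le C_\eta\omega$. Hence each limit function also takes a finite value, and is not constant.

\smallskip{\it Step 5: convergence.} Suppose that (\ref{adm}) holds. By (\ref{ulim}) and (\ref{many}), for each $r$ we have $B(h_n,r)\subset E$ when $n$ is large. Thus $d(h_n,E')\to\infty$ and $d(h_n,Q)\to\infty$. Lemma~\ref{L2}, applied to (\ref{vbd}), (\ref{vprime}) and (\ref{sbd}), shows that $|f-u|=o(\omega+|u|)$ uniformly on $B(h_n,r)\setminus Z$. Hence $\chi(f_{h_n},u_{h_n})\to0$ locally uniformly, and $f_{h_n}\to g$ by (\ref{ulim}).\Ende

\section{Limit Sets}

\begin{thm}\label{T3}
Let $\alpha\in\R$ and $\beta>-1$. A set $X\subset\M$ equals $L(f)$ for some $f\in\Y_{\alpha,\beta}$ if and only if $X$ is a Yosida set, $\sigma X=X$, and some pseudo-orbit in $X$ has cluster set $X$.
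\end{thm}

\noindent{\sc Proof.} Given such a pseudo-orbit $\Phi$, Theorem~\ref{T1} yields $f$ with $D(f_h,\Phi(h))\to0$ as $h\to\infty$. Hence $L(f)=X$.

Conversely, $X=L(f)$ is a Yosida set with $\sigma X=X$, and $D(f_h,X)\to0$ by normality. On one sheet let $\Phi(h)$ be a point of $X$ nearest to $f_h$, and extend $\Phi$ to a field. Since $\sigma$ is an isometry, $D(f_h,\Phi(h))\to0$ on all of $H$. Lemma~\ref{L1} and compactness give (\ref{coh}) for every sequence, and the cluster set is $X$.\Ende

\noindent{\sc Remark.} Whether a $\sigma$-invariant Yosida set is a limit set thus depends only on the compact space $X$ with the maps $T_w$ and $\sigma$. Every limit set is connected, since it is the decreasing intersection of the closures of the connected sets $\{f_h:|h|\ge r\}$.

\head{Example.} Let $g$ be a non-constant elliptic function. Its translates form the limit set of some $f\in\Y_{\alpha,\beta}$ if and only if $\sigma g=T_cg$ for some $c$. Necessity is clear. For sufficiency choose a continuous $\phi:\R\to\C$ with $\phi(\theta+2\pi)=e^{2\pi i\beta}\phi(\theta)+c$, and put $\Phi(h)=T_{\zeta(h)+\phi(\arg h)}g$. The relation $\sigma T_w=T_{e^{2\pi i\beta}w}\sigma$ shows that $\Phi$ is a field. It also reduces (\ref{coh}) to the case $0\le\arg h_n\le2\pi$, where it follows from the continuity of $\phi$.

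\section{No Borel Criterion}\label{S5}

We give the space of non-empty compact subsets of $\M$ the Hausdorff metric.

\begin{thm}\label{T4}
For every $\alpha\in\R$ and $\beta>-1$, the collection $\{L(f):f\in\Y_{\alpha,\beta}\}$ is not a Borel set. Moreover, there are connected Yosida sets with $\sigma X=X$ that do not belong to it.
\end{thm}

We first attach Yosida sets to continua in $\R^3$. The lattices
$$\Lambda_\theta=(1-ib\theta)\Z+2\pi ib\,\Z\qquad(\theta\in\R)$$
satisfy $\Lambda_{\theta+2\pi}=\Lambda_\theta$, $\Re\Lambda_\theta=\Z$ and $2\Z\subset\Lambda_0\cap\Lambda_\pi$. For $a\in[1,2]^3$ put
$$G_{a,\theta}(z)=\sum_{\ell\in\Lambda_\theta}\Big(\frac{a_1}{(z-\ell)^3}+\frac{a_2}{(z-\ell)^4}+\frac{a_3}{(z-\ell)^5}\Big),\qquad V(z)=\sum_{n\in\Z}\frac1{(z-2n)^6}.$$
Let $K\subset[1,2]^3$ be a continuum with two distinct marked points $x_0$ and $x_1$. Put $W_j=G_{x_j,j\pi}+V$ for $j=0,1$. Let $X(K)$ be the closure of the set of functions
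\begin{equation}\label{gen}
\begin{array}{ll}
e^{-i\alpha\theta}G_{a,\theta}(e^{-ib\theta}z+c)&(a\in K,\ \theta\in\R,\ c\in\C),\\[2pt]
e^{-i\alpha\theta}W_j(e^{-ib\theta}z+c)&(j=0,1,\ \theta\in j\pi+2\pi\Z,\ c\in\C).
\end{array}
\end{equation}
It lies in the set $\hat X$ of all functions $\lambda G(\mu z+c)$ with $|\lambda|=|\mu|=1$, where $G$ is $W_0$, $W_1$, or some $G_{a,\theta}$ with $a\in K$.

Since $V$ has period $2$ and tends to $0$ as $|\Im z|\to\infty$, the set $\hat X$ is compact. So $X(K)$ is a $\sigma$-invariant Yosida set. It is connected, because the first family in (\ref{gen}) is connected and meets the closure of each translation orbit in the second.

A {\it generalised path} in $K$ is a family of paths $\gamma_t:[0,1]\to\R^3$, depending continuously on $t\ge0$, such that
$$\gamma_t(0)\to x_0,\quad\gamma_t(1)\to x_1,\quad\max_\tau\dist(\gamma_t(\tau),K)\to0\qquad(t\to\infty).$$

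\begin{lem}\label{L5}
If $K$ contains a path from $x_0$ to $x_1$, then $X(K)$ is a limit set.
\end{lem}

\noindent{\sc Proof.} Write $\theta=\arg h$ and $r=|\zeta(h)|$, and put
$$\Psi_a(h)(z)=e^{-i\alpha\theta}G_{a,\theta}(e^{-ib\theta}z+r).$$
We claim that, uniformly in $a$,
\begin{equation}\label{psi}
D\big(\Psi_a(h\oplus w),T_w\Psi_a(h)\big)\to0\qquad(h\to\infty,\ w=O(r^{1/3})).
\end{equation}
Let $r'$ and $\theta'$ belong to $h\oplus w$, and write $e^{-ib\theta}w=x+iy$. From $r'e^{ib(\theta'-\theta)}=r+x+iy$ we get $r'=r+x+o(1)$ and $br(\theta'-\theta)=y+o(1)$. Choose integers $n$ and $l$ such that
$$c=r+x+iy-n(1-ib\theta)-2\pi ibl$$
is bounded. Then $n=r+O(r^{1/3})$, and therefore
$$c'=r'-n(1-ib\theta')-2\pi ibl=c+o(1).$$
The two functions in (\ref{psi}) are $e^{-i\alpha\theta'}G_{a,\theta'}(e^{-ib\theta'}z+c')$ and $e^{-i\alpha\theta}G_{a,\theta}(e^{-ib\theta}z+c)$. So (\ref{psi}) follows by uniform continuity.

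Next we let $a$ vary slowly. Consider the disjoint strips
$$U_m=\{h:r\ge1,\ |\theta-m\pi|\le r^{-2/3}\}\qquad(m\in\Z).$$
By hypothesis there is a continuous $2\pi$-periodic map $\kappa_0:\R\to K$ with $\kappa_0(j\pi)=x_j$. Choose points $(a^n,\theta_n)$ in $K\times[0,2\pi]$, with $\theta_n\notin\pi\Z$, that accumulate at every point of this set. Since $K$ is connected, it contains a chain $a^n=y_{n,0},\dots,y_{n,l_n}=\kappa_0(\theta_n)$ with steps less than $1/n$.

Choose $k_n\in\C$ with argument $\theta_n$, so far out that the balls $B(k_n,(l_n+2)n)$ avoid each other and the projections of the strips, and that $\kappa_0(\arg h)$ varies by less than $1/n$ on the $n$-th ball. Put
$$\kappa(h)=y_{n,l}\quad\text{if }\ ln\le d(h,k_n)<(l+1)n,\ \ 0\le l\le l_n,$$
and $\kappa(h)=\kappa_0(\arg h)$ elsewhere. Then $\kappa(h\oplus w)-\kappa(h)\to0$ as $h\to\infty$, locally uniformly in $w$.

Define a field in $X(K)$ by $\Phi(h)=\Psi_{\kappa(h)}(h)$ off the strips, and by
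$$\Phi(h)(z)=e^{-i\alpha m\pi}W_j\big(e^{-ibm\pi}(z+\zeta(h))\big)\qquad(h\in U_m,\ j\equiv m\bmod2).$$
Relation (\ref{coh}) is exact for pairs of points in one strip. For pairs off the strips it follows from (\ref{psi}). For the remaining pairs it suffices to show that the two formulas differ by $o(1)$ when $h\to\infty$ at bounded distance from the boundary of $U_m$.

Write such a point as $h=k\oplus w$, where $\arg k=m\pi$ and $|k|=|h|$. Then $w=O(r^{1/3})$. The term $V$ in $W_j$ tends to zero, because $|\Im(e^{-ibm\pi}\zeta(h))|\to\infty$. The other term is $T_w\Psi_{x_j}(k)$. By (\ref{psi}) and $\kappa(h)\to x_j$, its distance from $\Psi_{\kappa(h)}(h)$ tends to zero.

So $\Phi$ is a pseudo-orbit. Using the points over the $k_n$ and the rays $\arg h=m\pi$, we see that its cluster set contains a translate of each function in (\ref{gen}). The cluster set therefore equals $X(K)$, and Theorem~\ref{T3} applies.\Ende

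\begin{lem}\label{L6}
If $X(K)$ is a limit set, then $K$ has a generalised path.
\end{lem}

\noindent{\sc Proof.} For $g(z)=\lambda G(\mu z+c)$ in $\hat X$, put $\aa(g)=a$ if $G=G_{a,\theta}$, and $\aa(g)=x_j$ if $G=W_j$. Put also $\xi(g)=e^{2\pi i\Re c}$. If $A_l$ is the coefficient of $(z-p)^{-l}$ at any pole $p$ of $g$, then
$$\aa(g)=(|A_3|,|A_4|,|A_5|),\qquad\arg\mu=\arg(A_3/A_4),\qquad\xi(g)=e^{-2\pi i\Re(\mu p)}.$$
As the poles are uniformly separated, $\aa$ and $\xi$ are well defined and continuous. They are invariant under rotations. Extend them to $\M$ by Tietze's theorem, and average over the rotations to retain this invariance.

Let $X(K)=L(f)$. Then $\aa(f_h)$ and $\xi(f_h)$ are continuous and single-valued in the plane region $|h|\ge1$. Also $\dist(\aa(f_h),K)\to0$ and $|\xi(f_h)|\to1$ as $h\to\infty$. For large $|h|$ we can thus write
$$\xi(f_h)=|\xi(f_h)|\,e^{2\pi i\psi(h)+im\arg h}$$
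with an integer $m$ and a single-valued continuous real function $\psi$.

Fix $j$, and let $O_j$ be the set of rotations of $W_j$. In the compact set $\{g\in\hat X:g(0)=\infty\}$, the coefficient of $z^{-6}$ has modulus $1$ on $O_0\cup O_1$ and vanishes elsewhere. So $O_j$ has a positive distance $2\eta$ from the rest of this set. Call a pole $p$ of $f$ a {\it $j$-pole} if $D(f_p,O_j)<\eta$. Every limit of $f_p$ along $j$-poles $p\to\infty$ lies in $O_j$. Since $O_j$ meets $L(f)$, Hurwitz' theorem and Lemma~\ref{L1} show that there are arbitrarily large $j$-poles.

We claim that there is $r_1$ with the following property. For each $j$-pole $p$ with $|p|\ge r_1$, and for either sign, there is a $j$-pole
\begin{equation}\label{step}
p'=p\oplus w\quad\text{with}\quad|w|<3,\quad\pm(\psi(p')-\psi(p))\ge1.
\end{equation}
Otherwise there are counterexamples $p_n\to\infty$, for one fixed sign, with $f_{p_n}\to g=\lambda W_j(\mu\,\cdot)$. The number $\pm2/\mu$ is a period and a pole of $g$. So $f$ has poles $p_n'=p_n\oplus w_n$ with $w_n\to\pm2/\mu$. By Lemma~\ref{L1},
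$$f_{p_n\oplus tw_n}(z)\to\lambda W_j(\mu z\pm2t),\quad\text{uniformly for }0\le t\le1.$$
Hence $p_n'$ is eventually a $j$-pole, and $\psi(p_n')-\psi(p_n)\to\pm2$. This contradiction proves the claim.

Let $A$ be the set of points $h$ with $|h|\ge r_1$ whose $d$-distance from the circle $|h|=r_1$ is at most $3$. Put $M=\max_A|\psi|$. Start at a $j$-pole $p_0$ with $|p_0|>r_1$ and $d(p_0,A)>3M$. Iterate (\ref{step}) with a sign for which $\pm\psi(p_0)\ge0$. Then $|\psi(p_n)|\ge n$ and $d(p_n,p_0)\le3n$, so $p_n\notin A$. The steps are too short to cross $A$. Hence the iteration never stops, and $p_n\to\infty$ because $|\psi(p_n)|\to\infty$.

Join consecutive poles by the arcs $p_n\oplus tw_n$, and lift to $H$. This gives a curve $\Gamma_j(t)\to\infty$, along which $\aa(f_h)\to x_j$ by Lemma~\ref{L1}. Now put $\gamma_t(\tau)=\aa(f_h)$, where
$$\log h=(1-\tau)\log\Gamma_0(t)+\tau\log\Gamma_1(t).$$
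This is a generalised path.\Ende

\noindent{\sc Proof of Theorem \ref{T4}.} A tree is a non-empty set of finite sequences of positive integers that is closed under taking initial segments. The trees form a Polish space in the product topology. Those with an infinite branch form a complete analytic set, which is therefore not Borel \cite[27.1]{Ke}.

Let $\mathcal N$ be the compact space $(\N\cup\{\infty\})^\N$. For a tree $\mathcal T$, let $\CC_{\mathcal T}\subset\mathcal N$ be the closure of the set of sequences $(t_1,\dots,t_l,\infty,\infty,\dots)$ with $t\in\mathcal T$. It meets $\N^\N$ exactly when $\mathcal T$ has an infinite branch. With the continua of Lemma~\ref{L7} below, put $X_{\mathcal T}=X(K(\CC_{\mathcal T}))$. By Lemmas \ref{L5}, \ref{L6} and \ref{L7}, this is a limit set if and only if $\mathcal T$ has an infinite branch. This proves the second assertion.

By Lemma~\ref{L7}(i), $X_{\mathcal T}$ is the closure of a union $\bigcup_{t\in\mathcal T}X_t$, where $X_t$ depends only on $t$. So for open $U\subset\M$ the set $\{\mathcal T:X_{\mathcal T}\cap U\ne\emptyset\}$ is open. The sets $\{X:X\cap U\ne\emptyset\}$ generate the Borel $\sigma$-algebra of the space of compact sets. Hence $\mathcal T\mapsto X_{\mathcal T}$ is a Borel map, and the first assertion follows.\Ende

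\begin{lem}\label{L7}
To the non-empty compact sets $\CC\subset\mathcal N$ one can assign continua $K(\CC)\subset[1,2]^3$, all with the same marked points $x_0\ne x_1$, such that:
\begin{itemize}
\item[(i)] $K(\CC)$ is the closure of the union of the sets $K(\{\n\})$, where $\n$ runs over any dense subset of $\CC$;
\item[(ii)] if $\CC$ meets $\N^\N$, then $K(\CC)$ contains a path from $x_0$ to $x_1$;
\item[(iii)] otherwise $K(\CC)$ has no generalised path.
\end{itemize}
\end{lem}

\noindent{\sc Proof.} Let $\Sigma$ be the dyadic solenoid, the one-dimensional continuum of all sequences $(y^0,y^1,\dots)$ in $\R/\Z$ with $y^l=2y^{l+1}$. For a $2$-adic integer $m$, let $[m]_l\in\{0,\dots,2^l-1\}$ be its residue modulo $2^l$, and put $\iota(m)=(2^{-l}[m]_l)_l\in\Sigma$. If $m\in\Z$, then $t\mapsto(2^{-l}tm)_l$ joins $0$ to $\iota(m)$. Choose integers $m_1,m_2,\dots$ converging $2$-adically to some $m_\infty\notin\mathbb Q$.

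Let $\tilde K(\CC)$ be the compact set of all $(s,\n,y_1,y_2,\dots)\in[0,1]\times\CC\times\Sigma^\N$ such that, for every $k\ge1$,
$$y_k=0\ \text{ if }s<2^{-k},\qquad y_k=\iota(m_{n_k})\ \text{ if }s>2^{-k}.$$
Collapse $\{s=0\}$ to a point $x_0$ and $\{s=1\}$ to a point $x_1$. This defines compact metrisable spaces $K(\CC)\subset K(\mathcal N)$.

The space $K(\mathcal N)$ is a countable union of compact sets, each a point or a copy of $\mathcal N\times[0,1]$ or of $\mathcal N\times\Sigma$. By the countable sum theorem it has dimension one. By the Menger--N\"obeling theorem it therefore embeds in $[1,2]^3$; see \cite{HW} for both results. Fix such an embedding.

Each $K(\{\n\})$ is a chain of arcs and solenoids that starts at $x_1$ and shrinks to $x_0$. Hence $K(\CC)$ is connected. Assertion (i) follows from the continuity of $\n\mapsto\iota(m_{n_k})$. If all $n_k$ are finite, each solenoid in the chain can be crossed by a path, which proves (ii).

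For (iii), suppose that $\CC\cap\N^\N=\emptyset$ and that $(\gamma_t)$ is a generalised path. Let $\phi:K(\CC)\to\R/\Z$ be continuous with $\phi(x_0)=\phi(x_1)=0$, and extend it to a neighbourhood in $\R^3$. For large $t$, the increment of a real lift of $\phi\circ\gamma_t$ is continuous in $t$, and its distance from $\Z$ tends to zero. So it tends to an integer $I(\phi)$. Two extensions are close to each other near $K(\CC)$. Hence $I(\phi)$ does not depend on the extension, and $I$ is additive. Also $I(s\bmod1)=1$.

For clopen $U\subset\CC$ put $\nu(U)=I(1_U(\n)s\bmod1)$. This set function is finitely additive and integer valued, with $\nu(\CC)=1$. Let $S$ be the closed set of points each of whose neighbourhoods contains a clopen $U$ with $\nu(U)\ne0$. By compactness, $\nu$ vanishes on the clopen sets disjoint from $S$. In particular $S\ne\emptyset$.

The closed sets $\{n_k=\infty\}$ cover $S$. By Baire's theorem there are $k$ and a clopen set $U$ such that $\nu(U)\ne0$ and $n_k=\infty$ on $U\cap S$. The functions $e_l(\n)=[m_{n_k}]_l$ are locally constant. So the functions
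$$\phi_l=1_U(\n)\,\big(y_k^l-2^{-l}e_l(\n)s\big)\bmod1$$
are continuous and vanish at $x_0$ and $x_1$. They satisfy $2^l\phi_l=\phi_0-1_Ue_ls$. Since $e_l=[m_\infty]_l$ on $U\cap S$, additivity gives
$$I(\phi_0)\equiv\nu(U)[m_\infty]_l\pmod{2^l}\qquad\text{for every }l.$$
Thus $m_\infty=I(\phi_0)/\nu(U)$ is rational, a contradiction.\Ende

\section{The Case $\beta=-1$}

The universality theorem of \cite{St1} does not cover $\beta=-1$, but the inverse problem still makes sense. For $g$ meromorphic in $\C\setminus\{0\}$ and $t>0$, put $S_tg(z)=t^{-\alpha}g(tz)$. Now $D$ denotes a metric for locally uniform chordal convergence in $\C\setminus\{0\}$.

For $f\in\Y_{\alpha,-1}$, let $L^+(f)$ be the set of limits of $S_tf$ as $t\to+\infty$. The limit functions of $(f_h)$ arise from these by rotation and the substitution $z\mapsto1+z$.

Call a non-empty compact set $X$, invariant under all $S_t$, {\it regular} if $\infty\notin X$ and every member has a pole. If $g\in L^+(f)$ has no pole, then Hurwitz' theorem gives $|g(z)|\le C|z|^\alpha$. So $g=cz^\alpha$, with $c=0$ if $\alpha\notin\Z$. Hence $L^+(f)$ is always regular unless $\alpha$ is a non-zero integer. For such $\alpha$, limit sets containing a monomial $cz^\alpha$ are not treated here.

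We call $X$ {\it chain transitive} if for all $g,\tilde g\in X$, $\epsilon>0$ and $t_0>1$ there are $g=g_0,\dots,g_l=\tilde g$ in $X$, with $l\ge1$, and $t_1,\dots,t_l\ge t_0$, such that $D(S_{t_i}g_{i-1},g_i)<\epsilon$ for all $i$.

\begin{thm}\label{T5}
Let $\alpha\in\R$, and let $X$ be regular. Then $X\subset L^+(f)$ for some $f\in\Y_{\alpha,-1}$. One can achieve $X=L^+(f)$ if and only if $X$ is chain transitive.
\end{thm}

\noindent{\sc Proof.} Necessity of chain transitivity is standard. Choose large $r$ and $r'\ge t_0r$ with $S_rf$ near $g$ and $S_{r'}f$ near $\tilde g$. Divide $[r,r']$ into intervals whose endpoints have ratios between $t_0$ and $t_0^2$. At each interior division point $t$, replace $S_tf$ by a nearest member of $X$. Uniform continuity gives the required chain.

For the constructions we may assume $\alpha<0$. Indeed, we can multiply the members of $X$ by $z^{-m}$ and the resulting $f$ by $z^m$, for a large integer $m$. The limit functions remain non-constant because they have poles.

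By compactness and invariance, the pole-free annuli about $0$ of members of $X$ have bounded modulus. So Lemma~\ref{L4} applies to the set of functions $\lambda g(\mu(1+z))$ with $g\in X$ and $|\lambda|=|\mu|=1$.

Let $(g_i)$ be a sequence in $X$ that accumulates at every point of $X$. Let $1=r_0<r_1<\cdots$ satisfy $r_{i+1}/r_i\to\infty$. For the first assertion put $s_i=\sqrt{r_ir_{i+1}}$, and $F^k=S_{1/s_i}g_i$ for $r_i\le|k|<r_{i+1}$. If $g_{i_n}\to g$, then (\ref{adm}) holds along $h_n=s_{i_n}$ with limit $g(1+z)$. Thus $X\subset L^+(f)$.

If $X$ is chain transitive, then by concatenating finer and finer chains we can also arrange that $D(S_{r_{i+1}/r_i}g_i,g_{i+1})\to0$. Now put $F^k=S_{1/r_i}g_i$ for $r_i\le|k|<r_{i+1}$. Every sequence $t_n\to+\infty$ has a subsequence along which $S_{t_n}F^{t_n}$ tends to some $g\in X$.

Let $d(k_n,t_n)$ be bounded. For large $n$, either $F^{k_n}=F^{t_n}$, or these functions belong to adjacent annuli with common boundary radius $r_i\asymp t_n$. In both cases $S_{t_n}F^{k_n}\to g$. So (\ref{adm}) holds, and $S_{t_n}f\to g$. This shows that $L^+(f)\subset X$. Choosing the $t_n$ among the $r_i$ gives equality.\Ende

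\begin{thebibliography}{99}
\bibitem{Az} V.~Azarin, {\it Growth Theory of Subharmonic Functions}, Birkh\"auser, 2009; see also arXiv:0709.1077.
\bibitem{Er} A.~Eremenko, Normal holomorphic curves from parabolic regions to projective spaces, arXiv:0710.1281.
\bibitem{Fa} S.~Ju.~Favorov, Sunyer-i-Balaguer's almost elliptic functions and Yosida's normal functions, {\it J. Anal. Math.} 104 (2008); arXiv:0802.1487.
\bibitem{HS} L.~H\"ormander and R.~Sigurdsson, Limit sets of plurisubharmonic functions, {\it Math. Scand.} 65 (1989), 308--320.
\bibitem{HW} W.~Hurewicz and H.~Wallman, {\it Dimension Theory}, Princeton University Press, 1941.
\bibitem{Ke} A.~S.~Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KM} J.~Krasinkiewicz and P.~Minc, Generalized paths and pointed $1$-movability, {\it Fund. Math.} 104 (1979), 141--153.
\bibitem{MT} S.~Matsuo and M.~Tsukamoto, Brody curves and mean dimension, {\it J. Amer. Math. Soc.} 28 (2015), 159--182.
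\bibitem{St1} N.~Steinmetz, The Yosida class is universal, {\it J. Anal. Math.} 117 (2012); arXiv:1103.2073. Theorem numbers refer to the arXiv version.
\bibitem{St2} N.~Steinmetz, A unified approach to the Painlev\'e transcendents, arXiv:1601.04031.
\bibitem{Yo} K.~Yosida, On a class of meromorphic functions, {\it Proc. Phys.-Math. Soc. Japan} 16 (1934), 227--235.
\end{thebibliography}

\end{document}
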